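\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}

\title{Spectral varieties carrying no Higgs bundle of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Liu and Zhang disproved the Chen--Ng\^o conjecture in dimensions at least nine by constructing spectral varieties without maximal Cohen--Macaulay sheaves of rank one. We determine the dimensions in which sheaves of higher rank repair the conjecture. On a surface they do, even if the Higgs bundle must be polystable with trivial determinant. In every dimension at least three they do not: some irreducible, generically regular spectral datum has a characteristic equation which no non-zero Higgs bundle of any rank satisfies.

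The main step shows that every normal singularity of dimension $n\geq2$ occurs on the normalization of a spectral variety over a projective manifold of the same dimension, with the spectral variety non-singular in codimension one near that point. We apply this to the recent counterexample to Hochster's small Cohen--Macaulay conjecture.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$.

\subsection{Motivation}

Let $X$ be a projective manifold of dimension $n$. The characteristic polynomial of a Higgs bundle $(\sE,\theta)$ of rank $r$ on $X$ has the form
\[
\chi_s(T)=T^r-s_1T^{r-1}+\dots+(-1)^rs_r,
\qquad s_i\in H^0(X,\operatorname{Sym}^i\Omega_X^1).
\]
Because $\theta\wedge\theta=0$, it factors at each point of $X$ as $\prod(T-\alpha_i)$ for some covectors $\alpha_i$. Tuples $s=(s_i)$ with this property are called \emph{spectral data}, and they form the spectral base $S_X^r$. Chen and Ng\^o conjectured that every $s\in S_X^r$ comes from a Higgs bundle of rank $r$ \cite[Conjecture~5.2]{CN}. The closest earlier results are the following.
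\begin{itemize}
\item The conjecture holds on surfaces \cite{CN,SS}, in rank two \cite{HL}, and for cyclic spectral data \cite{Sun}.
\item He, Liu and Zhang disproved it for $n\geq9$. They also showed that on surfaces it becomes false if one requires a trivial determinant, or semistability \cite{HLZ}.
\end{itemize}

Suppose that $s$ is \emph{generically regular}, meaning that the $\alpha_i$ are distinct at a general point. Higgs bundles with datum $s$ then correspond to rank one maximal Cohen--Macaulay (MCM) sheaves on the spectral variety $X_s\subset T^*X$. All the counterexamples in \cite{HLZ} use the fact that this rank is one. Sheaves of higher rank on $X_s$ also give Higgs bundles, namely those satisfying the equation $\chi_s(\theta)=0$. This suggests a weaker form of the conjecture.

\begin{question}\label{q:main}
Given a generically regular $s\in S_X^r$, is there a non-zero Higgs bundle $(\sE,\theta)$, of any rank, such that $\chi_s(\theta)=0$?
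\end{question}

\subsection{Main results}

The answer is negative from dimension three on.

\begin{theorem}\label{thm:main}
For every $n\geq3$, there are a projective manifold $X$ of dimension $n$, an integer $r\leq3430$, and a generically regular $s\in S_X^r$ with $X_s$ irreducible, such that no non-zero Higgs bundle on $X$ satisfies $\chi_s(\theta)=0$. Equivalently, $X_s$ carries no non-zero MCM sheaf.
\end{theorem}

Write $ks\in S_X^{kr}$ for the datum with polynomial $\chi_s^k$. Theorem~\ref{thm:main} says that no multiple $ks$ is the datum of a Higgs bundle whose Higgs field is generically semisimple. The bound $n\geq3$ is optimal. On surfaces, one fixed multiple removes the determinant and stability obstructions simultaneously.

\begin{theorem}\label{thm:surfaces}
Let $(X,H)$ be a polarized smooth projective surface and let $s\in S_X^r$. Then $4s$ is the spectral datum of a $\mu_H$-polystable Higgs bundle with trivial determinant and generically semisimple Higgs field.
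\end{theorem}

Theorem~\ref{thm:main} rests on the following realization theorem.

\begin{theorem}\label{thm:realization}
Let $Y$ be a normal affine variety of dimension $n\geq2$, let $o\in Y$, and let $p\colon Y\to\A^n$ be finite and surjective. Then there are a projective manifold $X$ of dimension $n$, a finite cover $\gamma\colon S\to X$ with $S$ normal and irreducible, an $X$-morphism $f\colon S\to T^*X$, and a point $y\in S$, such that:
\begin{enumerate}
\item $\widehat\OO_{S,y}\cong\widehat\OO_{Y,o}$ and $\deg\gamma\leq2\deg p$;
\item $f$ is a closed immersion over a big open subset of a neighbourhood of $\gamma(y)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} does not rule out every weakening of the conjecture. We do not decide whether $ks$ can come from a Higgs field with a non-zero nilpotent part, or whether $X_s$ can be one of several components of the spectral variety of a Higgs bundle.

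\subsection{Strategy and organization}

The proof of Theorem~\ref{thm:realization} uses three ideas from \cite{HLZ}: the differential of a multiple of the branch equation, an auxiliary elliptic curve, and Kawamata's covering lemma. In \cite{HLZ}, the sheets of the cover are separated by adding one variable for each algebra generator of $\OO(Y)$, and one more for the elliptic curve. We instead take a double cover of $Y$ mapping to the elliptic curve, and separate the sheets by a general position argument on first-order jets. This keeps the dimension fixed.

We apply the theorem to a singularity without MCM modules of any rank. That local input is not new. Anghel found a numerical obstruction for graded modules, together with surfaces to which it applies \cite{An1,An2}. Arguments for complete local rings were then given by Chen \cite{Chen} and by OpenAI \cite{OAI}; see \cite{AC} for stronger results. As these works are recent, we include a full proof of the case we need.

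Section~\ref{sec:prelim} treats the spectral correspondence in higher rank. Sections~\ref{sec:local} and~\ref{sec:global} prove Theorem~\ref{thm:realization}. Section~\ref{sec:examples} proves Theorem~\ref{thm:main}, and Section~\ref{sec:surfaces} proves Theorem~\ref{thm:surfaces}.

\subsection*{Conventions}
An open subset is \emph{big} if its complement has codimension at least two. MCM modules are finitely generated. The sum of two spectral data is defined by multiplying their polynomials.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral varieties}

Let $X$ be a smooth variety and let $\lambda$ be the tautological form on $T^*X$. The spectral variety $X_s$ is the subscheme defined by $\chi_s(\lambda)=0$; it is finite over $X$. A Higgs bundle is the same as a coherent sheaf on $T^*X$ whose direct image on $X$ is locally free of finite rank. It satisfies $\chi_s(\theta)=0$ exactly when this sheaf is an $\OO_{X_s}$-module. By the Auslander--Buchsbaum formula, such Higgs bundles correspond to MCM sheaves on $X_s$.

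Assume that $s$ is generically regular. Over a dense open subset of $X$, the scheme $X_s$ is then locally the disjoint union of the graphs of the $\alpha_i$. Since $\sE$ is torsion-free, $\chi_s(\theta)=0$ holds if and only if $\theta$ is generically semisimple with eigenvalues among the $\alpha_i$. If $X_s$ is irreducible, these eigenvalues have a common multiplicity $k$, and the datum of $(\sE,\theta)$ is $ks$.

Let $\gamma\colon S\to X$ be a finite cover of degree $r$, with $S$ normal and irreducible. An $X$-morphism $f\colon S\to T^*X$ is a section of $\gamma^*\Omega_X^1$. The elementary symmetric functions of its conjugates define a datum $s\in S_X^r$, and $X_s=f(S)$ as a set. This datum is generically regular if $f$ is generically injective.

\subsection{The local correspondence in higher rank}

The next statement adapts one direction of the refined correspondence of \cite[\S2.4]{HLZ}.

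\begin{proposition}\label{prop:correspondence}
In the situation above, let $U\subset X$ be open, and suppose that $f$ is a closed immersion over a big open subset $U^\circ\subset U$. If a non-zero Higgs bundle on $U$ satisfies $\chi_s(\theta)=0$, then $\widehat\OO_{S,y}$ has a non-zero MCM module for every $y\in\gamma^{-1}(U)$.
\end{proposition}

\begin{proof}
The ideal of the reduced variety $f(S)$ annihilates $\sE$ generically, hence everywhere. Over $U^\circ$ we therefore obtain a homomorphism of $\OO_X$-algebras
\[
\gamma_*\OO_S\longrightarrow\mathscr End(\sE).
\]
It extends to $U$, because the target is locally free and $U^\circ$ is big. It is injective, because the source is torsion-free and its generic fibre is a field.

Complete at $x=\gamma(y)$. Then $\widehat\sE_x$ is a faithful module over $\prod_{\gamma(y')=x}\widehat\OO_{S,y'}$. Its factor at $y$ is non-zero, and it is a direct summand of a free $\widehat\OO_{X,x}$-module. This factor is the required MCM module.
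\end{proof}

\section{Local models}\label{sec:local}

Let $Y$, $o$ and $p$ be as in Theorem~\ref{thm:realization}. Choose a non-zero square-free polynomial $B$ on $\A^n$ such that $B(p(o))=0$ and $p$ is \'etale over $\{B\neq0\}$. Embed $Y$ in an affine space, and let $V\subset\OO(Y)$ be the space of restrictions of polynomials of degree at most three. For distinct points $y,y'\in Y$, the map
\begin{equation}\label{eq:jets}
V\longrightarrow\OO_Y/\mathfrak m_y^2\times\OO_Y/\mathfrak m_{y'}^2
\end{equation}
is surjective. For $g\in V$, put $F=Bg$ and
\[
U_0=\A^n\setminus p\bigl(\{1+F^3=0\}\bigr),\qquad
M_0=\bigl\{(y,v)\in p^{-1}(U_0)\times\A^1\mid v^2=1+F(y)^3\bigr\}.
\]
The open set $U_0$ contains $\{B=0\}$. The scheme $M_0$ is an \'etale double cover of $p^{-1}(U_0)$. Hence it is normal, and the projection $q\colon M_0\to U_0$ is finite of degree $2\deg p$. We regard the form
\[
\alpha=\frac{dF}{v}
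\]
as a rational section of $q^*\Omega^1_{U_0}$.

\begin{proposition}\label{prop:local}
The section $\alpha$ is regular. For general $g\in V$, the induced morphism $f_0\colon M_0\to T^*U_0$ is a closed immersion over a big open subset of $U_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Regularity.} Over $\{B\neq0\}$ the map $q$ is \'etale, so $\alpha$ is regular there. Let $x$ be a smooth point of $\{B=0\}$, with analytic coordinates $(B,w_2,\dots,w_n)$. Since $Y$ is normal, near each $y\in p^{-1}(x)$ it is smooth and $p$ has the form $(t,w)\mapsto(t^e,w)$ for some $e\geq1$. From $F=t^eg$ we get
\begin{equation}\label{eq:alpha}
\alpha=\frac1v\Bigl(g+\frac te\,\frac{\partial g}{\partial t}\Bigr)dB
+\frac Bv\sum_{j=2}^n\frac{\partial g}{\partial w_j}\,dw_j .
\end{equation}
Thus $\alpha$ is regular in codimension one, and hence on the normal scheme $M_0$.

The morphism $f_0$ is finite because $q$ is. Consequently, if $f_0$ is injective and immersive on a fibre $q^{-1}(x)$, it is a closed immersion over a Zariski neighbourhood of $x$.

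\smallskip
\emph{Step 2: The divisor $B=0$.} On each of its components, fix a point $x$ as in Step~1. By \eqref{eq:jets}, a general $g$ has the following properties at these points: the numbers $g(y)^2$, for $y\in p^{-1}(x)$, are non-zero and distinct, and $(\partial g/\partial t)(y)\neq0$ for each such $y$.

Let $a$ be the coefficient of $dB$ in \eqref{eq:alpha}. Since $v^2=1+t^{3e}g^3$, at the point $(y,\pm1)$ we have
\[
a=\pm g(y),\qquad
\frac{\partial a}{\partial t}=\pm\Bigl(1+\frac1e\Bigr)\frac{\partial g}{\partial t}(y)\neq0 .
\]
So $a$ separates the points of $q^{-1}(x)$, and $(a,w_2,\dots,w_n)$ are local coordinates at each of them. Therefore $f_0$ is a closed immersion over a neighbourhood of $x$.

\smallskip
\emph{Step 3: The complement of $B=0$.} Here $f_0$ is immersive, since $q$ is \'etale. We show that, for general $g$, it identifies only finitely many pairs of distinct points.

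Let $T$ be the set of pairs $(y,y')$ with $y\neq y'$, $p(y)=p(y')$ and $B(p(y))\neq0$. Then $\dim T\leq n$. Fix $(y,y')\in T$, and identify the cotangent spaces at $y$ and $y'$ through $p$. Since $B$ is a unit at both points, \eqref{eq:jets} shows that the linear map
\[
g\longmapsto\bigl(F(y),\,F(y'),\,dF(y),\,dF(y')\bigr)\in\C^2\times\C^{2n}
\]
is surjective. Once $F(y)$ and $F(y')$ are fixed, there are finitely many choices of non-zero square roots $v$ and $v'$. For each choice, the equation $dF(y)/v=dF(y')/v'$ imposes $n$ independent linear conditions. The constructible subset of $T\times V$ on which such an equation holds thus has dimension at most $\dim V$. Its fibre over a general $g$ is finite.

The remaining pairs have the form $(y,v)$, $(y,-v)$. They are identified only if $dF(y)=0$. This is again $n$ conditions on $g$ for each $y$, so the same count applies.

\smallskip
By Steps~2 and~3, the locus over which $f_0$ is not a closed immersion lies in the union of a finite set and a nowhere dense closed subset of $\{B=0\}$. As $n\geq2$, it has codimension at least two.
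\end{proof}

\section{Projective models}\label{sec:global}

Let $C$ be the smooth projective curve with affine equation $v^2=1+u^3$. The form $\alpha$ is the pullback of the holomorphic form $du/v$ on $C$ under $(F,v)$. Hence, as a differential form, it has no pole along any divisor of any normal model of a cover of $M_0$. Its poles as a section of the cotangent bundle of the base come only from ramification, which a base change will remove.

We use Kawamata's covering lemma \cite[Theorem~17]{Kaw} in the following form. Let $D$ be a simple normal crossing divisor on a projective manifold $P$, let $x\in P\setminus D$, and let $m\geq1$. Then there is a finite cover $\tau\colon X\to P$ by a projective manifold, \'etale over $x$, whose ramification indices over the components of $D$ are all divisible by $m$. The condition at $x$ can be arranged because the auxiliary branch divisors in the construction are general members of very ample linear systems.

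\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Choose $g$ as in Proposition~\ref{prop:local}, and let $M$ be the component of $M_0$ containing $o'=(o,1)$. Let $P$ be a smooth projective compactification of $U_0$ with simple normal crossing boundary $D$. Let $\overline M$ be the normalization of $P$ in $\C(M)$. Choose $m$ divisible by all the ramification indices of $\overline M\to P$ over the components of $D$, and apply the covering lemma at $q(o')$ to obtain $\tau\colon X\to P$.

Let $\gamma\colon S\to X$ be the normalization of $X$ in a compositum of $\C(X)$ and $\C(M)$ over $\C(P)$. Then $\deg\gamma\leq2\deg p$, and $S\to\overline M$ is finite and surjective. The pullback $\alpha_S$ of $\alpha$ is a rational section of $\gamma^*\Omega_X^1$. We claim that it is regular.

Over $U_0$, it is the image under $d\tau$ of a regular section of $\gamma^*\tau^*\Omega_P^1$. Let $\eta$ be the generic point of a prime divisor of $S$ lying over $D$. By Abhyankar's lemma, $\gamma$ is \'etale at $\eta$, so $\gamma^*\Omega_X^1=\Omega_S^1$ there. The rational map $S\dashrightarrow C$ is defined at $\eta$, and $\alpha_S$ is the pullback of $du/v$. Hence $\alpha_S$ is regular at $\eta$. The claim follows from the normality of $S$.

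Let $f\colon S\to T^*X$ be the morphism defined by $\alpha_S$. Choose a neighbourhood $U_1\subset U_0$ of $q(o')$ over which $\tau$ is \'etale, and put $U=\tau^{-1}(U_1)$. Then $T^*U=U\times_{U_1}T^*U_1$, and $\gamma^{-1}(U)$ is a connected component of $U\times_{U_0}M$. On this component $f$ is the base change of $f_0$, so it is a closed immersion over a big open subset of $U$.

Finally, choose $y\in S$ over $o'$. The maps $S\to M$ and $M\to Y$ are defined and \'etale near $y$ and $o'$ respectively. Hence $\widehat\OO_{S,y}\cong\widehat\OO_{Y,o}$.
\end{proof}

\section{Examples in dimensions at least three}\label{sec:examples}

\subsection{Cones without MCM modules}

Let $\Sigma$ be a smooth projective surface, and let $L$ be an ample, globally generated line bundle on it. Put
\[
d=L^2,\qquad
\sigma=K_\Sigma^2-8\chi(\OO_\Sigma)=\tfrac13\bigl(K_\Sigma^2-2c_2(\Sigma)\bigr).
\]
Let $R=\bigoplus_{j\geq0}H^0(\Sigma,L^j)$, and let $\widehat R$ be its completion at the vertex.

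\begin{theorem}[{\cite[Theorem~1.2]{OAI}}]\label{thm:cone}
If $\sigma>2d$, then $\widehat R$ has no non-zero MCM module.
\end{theorem}

The proof below follows the strategy of \cite{OAI}, which combines elementary transformations with the Bogomolov estimate of \cite{An2}. We arrange it as a minimization of $\ch_2$.

Three sections of $L$ without common zero define a finite map $\varphi\colon\Sigma\to\PP^2$ of degree $d$, and they make $\widehat R$ finite over $A=\C[[x_0,x_1,x_2]]$. Let $Z$ be the blow-up of $\Spec A$ at its closed point. Its exceptional divisor $E\cong\PP^2$ has conormal bundle $\OO(1)$. An \emph{extension} of a sheaf across a Cartier divisor will mean a coherent extension with no non-zero sections supported on that divisor.

\begin{lemma}\label{lem:ch2}
Every extension $\sE$ of $\OO_{Z\setminus E}^{\,b}$ across $E$ satisfies $\ch_2(\sE|_E)\geq0$.
\end{lemma}

\begin{proof}
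For $k\in\mathbb Z$, put $\sE_k=\sE\cap\OO_Z(-kE)^b$. Then $\sE_k=\sE$ for $k\ll0$, and $\sE_N=\OO_Z(-NE)^b$ for some $N>0$. We can write $\sE_k/\sE_{k+1}=S_k(k)$ for a subsheaf $S_k\subset\OO_E^b$. Its rank $b_k$ is at most $b$, and $\deg S_k\leq0$. Restriction to $E$ gives
\[
[\sE_k|_E]-[\sE_{k+1}|_E]=[S_k(k)]-[S_k(k+1)]
\]
in $K_0(E)$. The right side has $\ch_2$ equal to $-\deg S_k-b_k(k+\frac12)$. Since $\ch_2(\sE_N|_E)=bN^2/2$, summation yields
\[
\ch_2(\sE|_E)=\sum_{0\leq k<N}(b-b_k)\bigl(k+\tfrac12\bigr)
+\sum_{k<0}b_k\bigl|k+\tfrac12\bigr|-\sum_{k<N}\deg S_k\geq0.\qedhere
\]
\end{proof}

For a non-zero torsion-free sheaf $Q$ on $\Sigma$, let $\mu(Q)$ denote the slope of $\varphi_*Q$ on $\PP^2$.

\begin{lemma}\label{lem:bogomolov}
The number $\mu(Q)$ is an increasing affine function of the $L$-slope of $Q$. If $Q$ is slope semistable with respect to $L$, then
\[
\frac{\ch_2(\varphi_*Q)}{\rk\varphi_*Q}\leq\frac{\mu(Q)^2}{2}+\frac18-\frac{\sigma}{8d}.
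\]
\end{lemma}

\begin{proof}
Put $\rho=\rk Q$, $\mu=\mu(Q)$ and $\nu=c_1(Q)/\rho-K_\Sigma/2$. The sheaves $Q$ and $\varphi_*Q$ have the same Hilbert polynomial. Comparing linear terms gives $\nu\cdot L=d(\mu+\frac32)$, which proves the first assertion. Comparing constant terms gives
\[
\frac{\ch_2(\varphi_*Q)}{\rho}+d\Bigl(\frac{3\mu}{2}+1\Bigr)
=\frac{\nu^2}{2}-\frac\sigma8-\frac{\Delta(Q)}{2\rho^2},
\]
where $\Delta(Q)=2\rho c_2(Q)-(\rho-1)c_1(Q)^2$. The Hodge index theorem gives $\nu^2\leq d(\mu+\frac32)^2$. If $Q$ is semistable, Bogomolov's inequality \cite[Theorem~3.4.1]{HuLe} gives $\Delta(Q)\geq0$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Suppose that $N$ is a non-zero MCM module over $\widehat R$. Then $N$ is free over $A$. Put $W=Z\times_{\PP^2}\Sigma$. This regular scheme is finite over $Z$, the inverse image of $E$ is a copy of $\Sigma$ with conormal bundle $L$, and $W\setminus\Sigma$ is the punctured spectrum of $\widehat R$.

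Consider the extensions $\sF$ of $N|_{W\setminus\Sigma}$ across $\Sigma$ for which $G=\sF|_\Sigma$ is torsion-free. Any reflexive extension is of this kind. The direct image of $\sF$ on $Z$ extends a trivial bundle, so Lemma~\ref{lem:ch2} shows that
\[
\varepsilon(\sF):=\ch_2(\varphi_*G)\in\tfrac12\mathbb Z_{\geq0}.
\]
Choose $\sF$ with $\varepsilon(\sF)$ minimal.

Let $0\to K\to G\to Q\to0$ be exact, with $Q$ torsion-free, and put $\sF'=\ker(\sF\to Q)$. There is an exact sequence
\[
0\longrightarrow Q\otimes L\longrightarrow\sF'|_\Sigma\longrightarrow K\longrightarrow0.
\]
Thus $\sF'$ and $\sF'(\Sigma)$ are extensions of the same kind. For $Q\neq0$ and $K\neq0$ respectively, minimality gives
\begin{align*}
0\leq\varepsilon(\sF')-\varepsilon(\sF)&=\rk(\varphi_*Q)\bigl(\mu(Q)+\tfrac12\bigr),\\
0\leq\varepsilon(\sF'(\Sigma))-\varepsilon(\sF)&=\rk(\varphi_*K)\bigl(\tfrac12-\mu(K)\bigr).
\end{align*}
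Hence every Harder--Narasimhan factor of $G$ satisfies $|\mu|\leq\frac12$. Summing Lemma~\ref{lem:bogomolov} over these factors, we obtain
\[
0\leq\frac{\varepsilon(\sF)}{\rk\varphi_*G}\leq\frac14-\frac{\sigma}{8d}<0,
\]
a contradiction.
\end{proof}

\subsection{An explicit cone}

The following surface is due to Hirzebruch \cite{Hir}, and its polarization to Anghel \cite{An1}. It is the example used in \cite{OAI}.

\begin{example}\label{ex:kummer}
Let $T$ be the quintic del Pezzo surface and let $\Lambda\sim-2K_T$ be the union of its ten lines. This is a simple normal crossing divisor with fifteen nodes, and its dual graph is the Petersen graph. The units on $T\setminus\Lambda$, modulo constants, form a free abelian group of rank five.

Adjoining their seventh roots and normalizing gives a smooth surface $\Sigma$ and a cover $\psi\colon\Sigma\to T$ of degree $7^5$. It has ramification index seven along each line, and local form $(z_1,z_2)\mapsto(z_1^7,z_2^7)$ over each node. The complement $T\setminus\Lambda$ has Euler number $2$, and each line minus its nodes has Euler number $-1$. Therefore
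\[
K_\Sigma\equiv-\tfrac57\psi^*K_T,\qquad K_\Sigma^2=125\cdot7^3,\qquad
c_2(\Sigma)=2\cdot7^5-10\cdot7^4+15\cdot7^3=43\cdot7^3.
\]
It follows that $\sigma=13\cdot7^3$.

Each pentagon of lines $\Pi\subset\Lambda$ is an anticanonical divisor, so $\frac17\psi^*\Pi$ is an ample integral divisor. The difference of two pentagons is the divisor of a unit on $T\setminus\Lambda$, and this unit has a seventh root on $\Sigma$. Hence all the divisors $\frac17\psi^*\Pi$ belong to a single line bundle $L$.

Every point of $\Lambda$ is avoided by some pentagon: take a pentagon containing the lines through that point, and pass to the complementary five lines. So $L$ is globally generated. Finally $d=L^2=5\cdot7^3=1715$, and $\sigma>2d$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the section ring of Example~\ref{ex:kummer}. Put $Y=\Spec R\times\A^{n-3}$, and let $o$ be the product of the vertex and the origin. Then $Y$ is normal and has a finite map of degree $1715$ onto $\A^n$. A non-zero MCM module over
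\[
\widehat\OO_{Y,o}=\widehat R[[z_1,\dots,z_{n-3}]]
\]
would reduce, modulo the $z_i$, to one over $\widehat R$. By Theorem~\ref{thm:cone}, there is none.

Apply Theorem~\ref{thm:realization}. The resulting morphism $f\colon S\to T^*X$ defines a generically regular datum $s\in S_X^r$, with $r\leq3430$ and $X_s$ irreducible. By Proposition~\ref{prop:correspondence}, a non-zero Higgs bundle satisfying $\chi_s(\theta)=0$ would give a non-zero MCM module over $\widehat\OO_{S,y}\cong\widehat\OO_{Y,o}$. Hence no such bundle exists.
\end{proof}

\section{Polystable Higgs bundles on surfaces}\label{sec:surfaces}

We construct stable sheaves on the spectral cover by Maruyama's method of elementary transformations; compare \cite[\S5.2]{HuLe}.

\begin{lemma}\label{lem:stable}
Let $(S,A)$ be a polarized normal projective surface and let $\omega$ be a reflexive sheaf of rank one on $S$. Then there is a $\mu_A$-stable reflexive sheaf $\sF$ of rank two with $\deg_A\sF=\deg_A\omega$.
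\end{lemma}

\begin{proof}
Put $\sF_0=\OO_S\oplus\omega$. Choose $m>0$ such that $mA^2>\mu_{\max}(\sF_0)-\mu_A(\sF_0)$ and $|2mA|$ contains a smooth connected curve $\Gamma\subset S_{\mathrm{reg}}$. Choose a surjection $\sF_0|_\Gamma\to\mathscr M$ onto a line bundle of large degree, and set $\sF_1=\ker(\sF_0\to\mathscr M)$. This sheaf is reflexive, and
\[
\mu_A(\sF_1)=\mu_A(\sF_0)-mA^2.
\]

Let $N\subset\sF_1$ have rank one, and let $N'$ be its saturation in $\sF_0$. If the map $N'\to\mathscr M$ is non-zero, then $N\subset N'(-\Gamma)$, so
\[
\deg_AN\leq\mu_{\max}(\sF_0)-2mA^2<\mu_A(\sF_1).
\]
Otherwise $N'|_\Gamma$ maps to the kernel of $\sF_0|_\Gamma\to\mathscr M$. This map is non-zero because $N'$ is saturated. Hence
\[
2m\deg_AN\leq\deg(N'|_\Gamma)\leq\deg(\sF_0|_\Gamma)-\deg\mathscr M.
\]
For $\deg\mathscr M$ large, independently of $N$, this again gives $\deg_AN<\mu_A(\sF_1)$. Thus $\sF=\sF_1(mA)$ is stable, and it has the required degree.
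\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Over the generic point of $X$, the datum $s$ is an effective zero-cycle in the cotangent space. Let $K_i$ be the residue fields of its points and $m_i$ their multiplicities. Let $\gamma_i\colon S_i\to X$ be the normalization of $X$ in $K_i$. The coordinates of the corresponding covector are integral over $\OO_X$, so the covector is a regular section of $\gamma_i^*\Omega_X^1$. It defines a generically regular datum $s^{(i)}$, and $s=\sum m_is^{(i)}$.

Fix $i$, write $\gamma\colon S\to X$ for $\gamma_i$, and put $A=\gamma^*H$. Every torsion-free sheaf $N$ on $S$ satisfies
\begin{equation}\label{eq:degree}
\deg_H\gamma_*N=\deg_AN+\rk(N)\deg_H\gamma_*\OO_S,
\end{equation}
as one sees by restricting to a general curve in $X$. Let $\omega$ be the reflexive sheaf of rank one with $\gamma_*\omega=(\gamma_*\OO_S)^\vee$. By \eqref{eq:degree}, $\deg_A\omega=-2\deg_H\gamma_*\OO_S$.

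Take $\sF$ as in Lemma~\ref{lem:stable} and put $\sE_i=\gamma_*\sF$. This sheaf is reflexive on a smooth surface, hence locally free, and it has degree zero by \eqref{eq:degree}. Multiplication by the covector defines a generically semisimple Higgs field $\theta_i$ on $\sE_i$, with datum $2s^{(i)}$.

The coordinates of the covector generate $K_i$ over $\C(X)$. Every saturated $\theta_i$-invariant subsheaf of $\sE_i$ is therefore the direct image of a subsheaf of $\sF$. By \eqref{eq:degree}, the Higgs bundle $(\sE_i,\theta_i)$ is stable. The dual bundle with the transposed field ${}^t\theta_i$ is also stable of degree zero, and it has the same datum. Thus
\[
\bigoplus_i\bigl((\sE_i,\theta_i)\oplus(\sE_i^\vee,{}^t\theta_i)\bigr)^{\oplus m_i}
\]
is polystable, with trivial determinant, generically semisimple Higgs field, and spectral datum $4s$.
\end{proof}

\end{document}
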